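\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\hfp}{\mathit{HF}^+}
\newcommand{\mirror}[1]{\overline{#1}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\PS}{\mathcal{P}}

\title{Characterizing slopes for $5_2$ via Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Baldwin and Sivek's theorem that every rational slope outside the positive integers is characterizing for $5_2$. The main step is a convexity inequality for the Poincar\'e series of Heegaard Floer homology. The same argument shows that all non-integral slopes are characterizing for every nearly fibered knot of genus 1.
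\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A slope $r\in\Q$ is \emph{characterizing} for a knot $J\subset S^3$ if any knot $K$ with
\[ S^3_r(K)\cong S^3_r(J) \]
is isotopic to $J$. Here and below, homeomorphisms preserve orientation.

Kronheimer--Mrowka--Ozsv\'ath--Szab\'o \cite{kmos} proved that each surgery on the unknot characterizes it, and Ozsv\'ath--Szab\'o \cite{os-trefoil} did the same for the trefoils and the figure eight. For an arbitrary knot, Lackenby \cite{lackenby} found infinitely many characterizing slopes, and McCoy \cite{mccoy} showed that only finitely many slopes with denominator at least $3$ can fail to be characterizing. Non-integral slopes always characterize composite knots, by work of Sorya \cite{sorya}, and Merz--Santoro \cite{merz-santoro} recently proved that $0$ characterizes every twist knot.

The purpose of this paper is to give a short proof of the following theorem of Baldwin and Sivek. We follow their convention that $5_2$ is a negative knot.

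\begin{theorem}[{\cite[Theorem~1.1]{bs-52}}]\label{thm:main}
Every $r\in\Q\setminus\Z_{>0}$ is a characterizing slope for $5_2$.
\end{theorem}

Some restriction on $r$ is needed, because $1$-surgery on $5_2$ agrees with $1$-surgery on the pretzel knot $P(-3,3,8)$ \cite{akbulut,bs-52}.

Like the original proof, ours takes as input a classification from an earlier paper of Baldwin and Sivek. The knots in it are called the \emph{nearly fibered} knots of genus 1.

\begin{theorem}[{\cite[Theorem~1.2 and Table~1]{bs-nonfibered}}]\label{thm:classification}
Up to mirroring, the genus-1 knots $K\subset S^3$ with $\dim_\Q\hfkhat(K,1)=2$ are those in Table~\ref{tab:hfk}, and their knot Floer homologies are as shown there.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
K & \hfkhat(K,1) & \hfkhat(K,0) & \hfkhat(K,-1)\\ \hline
5_2 & \Q^2_{(2)} & \Q^3_{(1)} & \Q^2_{(0)}\\
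15n_{43522},\ \ \Wh^-(T_{2,3},2) & \Q^2_{(0)} & \Q^4_{(-1)}\oplus\Q_{(0)} & \Q^2_{(-2)}\\
P(-3,3,k),\ k\text{ odd} & \Q^2_{(1)} & \Q^5_{(0)} & \Q^2_{(-1)}\\
\Wh^+(T_{2,3},2) & \Q^2_{(-1)} & \Q^4_{(-2)}\oplus\Q_{(0)} & \Q^2_{(-3)}
\end{array}
\]
\caption{Subscripts are Maslov gradings, and $\Wh^\pm(T_{2,3},2)$ are the 2-twisted Whitehead doubles of the right-handed trefoil. For the mirrors one uses $\hfkhat_m(\mirror{K},a)\cong\hfkhat_{-m}(K,-a)$.}
\label{tab:hfk}
\end{table}

Since $S^3_r(K)\cong-S^3_{-r}(\mirror{K})$, Theorem~\ref{thm:main} follows at once from the next two theorems.

\begin{theorem}\label{thm:integral}
Every integer $n\geq0$ is a characterizing slope for $\mirror{5_2}$.
\end{theorem}

\begin{theorem}\label{thm:nonintegral}
Every $r\in\Q\setminus\Z$ is a characterizing slope for every nearly fibered knot of genus 1.
\end{theorem}

Theorem~\ref{thm:nonintegral} appears to be new for the knots other than $5_2$ and its mirror, among which is $6_1=P(-3,3,1)$. Its main ingredient is the following.

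\begin{theorem}\label{thm:genus}
Let $J$ be a genus-1 knot such that $\hfkhat(J,1)$ lies in a single Maslov grading, and let $r>0$ be a non-integral rational number. If
\[ \hfp(S^3_r(K))\cong\hfp(S^3_r(J)) \]
as graded vector spaces, then $g(K)=1$ and $\hfkhat(K,1)\cong\hfkhat(J,1)$ as graded vector spaces.
\end{theorem}

Most of the work in \cite{bs-52} goes into excluding knots $K$ of genus $g\geq2$. For negative slopes this is done through a study of almost L-space knots. For positive slopes $p/q$ it is done by analyzing the $\Q[U]$-module $\hfp(S^3_{p/q}(K),\mathfrak{s})$ for well-chosen $\mathfrak{s}$, with separate arguments according to whether $p<q$ and whether $p$ divides $2g-2$.

We instead forget the $U$-action and the $\spc$ decomposition, and keep the absolute grading. The mapping cone formula then collapses to one identity between Poincar\'e series, Proposition~\ref{prop:series}. Theorem~\ref{thm:integral} comes from setting $t=1$ in this identity and comparing correction terms. Theorem~\ref{thm:genus} comes from applying the inequality $y+y^{-1}\geq2$ to it. The idea is that a knot of higher genus spreads the gradings out more than $J$ does, unless $q=1$.

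Proposition~\ref{prop:series} is a coarse version of the computations of Ni--Wu \cite{ni-wu} and Gainullin \cite{gainullin}. Gradings in the mapping cone were used to control the genus by Ni--Zhang \cite{ni-zhang} and by McCoy \cite{mccoy}, whose result applies when $p$ is large compared with $q$. Hanselman \cite{hanselman} compared sums of gradings to obstruct cosmetic surgeries. The new step here is the convexity argument. We take two ideas from \cite{bs-52}: using the correction terms $d_{\pm1/2}$ at slope $0$, and using Ito's obstruction \cite{ito} to separate the last few genus-1 knots. No result of \cite{bs-52} is used in the proofs.

\subsection{Notation}
Floer homology has coefficients in $\Q$, and $O$ is the unknot. If $V$ is a $\Q$-graded vector space of finite dimension in each degree, then $\PS(V)=\sum_k(\dim V_k)\,t^k$ is its Poincar\'e series, and $V[a]$ is $V$ with degrees raised by $a$. We abbreviate $\PS(\hfp(Y))$ to $\PS(Y)$.

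\subsection{Organization}
Section~\ref{sec:surgery} derives the formula for $\PS(S^3_{p/q}(K))$. We prove Theorem~\ref{thm:integral} in \S\ref{sec:mirror}, Theorem~\ref{thm:genus} in \S\ref{sec:nonintegral}, and Theorem~\ref{thm:nonintegral} in \S\ref{sec:finite-type}.

\section{Heegaard Floer homology of Dehn surgeries}\label{sec:surgery}

\subsection{The mapping cone formula}

Let $C=\mathit{CFK}^\infty(K)$ be the knot Floer complex \cite{os-knot}, which we take to be reduced \cite[\S2.1]{hedden-watson}. It has a basis of elements $U^kx$, where $k\in\Z$ and $x$ runs over a bigraded basis of $\hfkhat(K)$. If $x\in\hfkhat_m(K,a)$, then $U^kx$ has degree $m-2k$ and filtration level $(i,j)=(-k,a-k)$. Each term of the differential lowers at least one of $i,j$ and raises neither. The quotient complexes
\[ A^+_s=C\{\max(i,j-s)\geq0\},\qquad B^+=C\{i\geq0\} \]
inherit their gradings from $C$. We have $H_*(C)\cong\Q[U,U^{-1}]$, and this surjects onto $H_*(B^+)\cong\hfp(S^3)=\cT^+$, which is $\Q$ in degrees $0,2,4,\dots$.

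There are chain maps $v^+_s,h^+_s\colon A^+_s\to B^+$ of degrees $0$ and $-2s$, the first of which is the projection. Since $C\to B^+$ factors through $v^+_s$, the map $(v^+_s)_*$ is onto. For $s\geq0$ we define
\[ z_s=z_s(K)=\PS\big(\ker(v^+_s)_*\big). \]

\begin{lemma}\label{lem:z}
Let $g=g(K)$. Each $z_s$ is a Laurent polynomial with nonnegative coefficients, and $z_s=0$ for $s\geq g$. If $g\geq1$ then $z_{g-1}=t^{-2}\PS(\hfkhat(K,g))\neq0$. For all $s\in\Z$,
\[ \PS(H_*(A^+_s))=t^{\min(0,2s)}\big(\PS(\cT^+)+z_{|s|}\big). \]
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma~3.3]{os-trefoil}. Since $(v^+_s)_*$ is onto, its kernel is the homology of the finite-dimensional complex $\ker v^+_s=C\{i<0,\ j\geq s\}$. The top Alexander grading of $\hfkhat(K)$ is $g$ \cite{os-genus}, so this complex is zero for $s\geq g$ and is $U\cdot\hfkhat(K,g)\neq0$ for $s=g-1$. The displayed formula is clear for $s\geq0$. It follows for $s<0$ because the symmetry of $C$ exchanging $i$ and $j$ gives $H_*(A^+_s)\cong H_*(A^+_{-s})[2s]$.
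\end{proof}

Fix coprime integers $p,q>0$. Let $d(p,q;n)$ be the correction term of the lens space $S^3_{p/q}(O)$ in the $\spc$ structure labeled by $n$, in the standard labeling of \cite{os-absolutely,os-rational} (compare the appendix of \cite{cochran-horn}). It depends only on $n$ and $q$ modulo $p$. The recursion of \cite[Proposition~4.8]{os-absolutely}, written symmetrically in $p$ and $q$, reads
\begin{equation}\label{eq:reciprocity}
d(p,q;n)+d(q,p;n)=\frac{(2n+1-p-q)^2}{4pq}-\frac14,\qquad 0\leq n<p+q.
\end{equation}
Define $e\colon\Z\to\Q$ by
\begin{equation}\label{eq:e}
e(n)=d(p,q;n)\quad\text{for }0\leq n<p,\qquad e(n+p)=e(n)+2\lfloor n/q\rfloor\quad\text{for all }n.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1 and \S7.2]{os-rational}; see also \cite[\S2.1]{ni-wu}}]\label{thm:cone}
Let
\[ D\colon\bigoplus_{n\in\Z}A^+_{\lfloor n/q\rfloor}[e(n)]\longrightarrow\bigoplus_{n\in\Z}B^+[e(n)-1] \]
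send the $n$th summand to the $n$th summand by $v^+_{\lfloor n/q\rfloor}$ and to the $(n+p)$th summand by $h^+_{\lfloor n/q\rfloor}$. Then the homology of the mapping cone of $D$ is isomorphic to $\hfp(S^3_{p/q}(K))$, with its absolute grading.
\end{theorem}

Here the second condition in \eqref{eq:e} says that $D$ has degree $-1$, and the first says that the grading is correct for the unknot.

\subsection{Poincar\'e series}

We first find how $e$ changes in steps of $q$.

\begin{lemma}\label{lem:e}
Let $x_j=(2j+1-q)/p$. Then for all $j,s\in\Z$ we have
\[ e(j+sq)=e(j)+sx_j+\frac{q}{p}s^2-s. \]
\end{lemma}

\begin{proof}
The two sides agree at $s=0$. Comparing their increments in $s$, we see that it is enough to prove
\begin{equation}\label{eq:step}
e(n+q)-e(n)=\frac{2n+1-p}{p}
\end{equation}
for all $n$. By \eqref{eq:e}, both sides of \eqref{eq:step} increase by $2$ when $n$ increases by $p$, so we may assume $0\leq n<p$. Now $e(k+p)=e(k)$ for $0\leq k<q$, so $e$ agrees with $d(p,q;\cdot)$ on all of $[0,p+q)$. Subtracting \eqref{eq:reciprocity} at $n$ from \eqref{eq:reciprocity} at $n+q$ cancels the terms $d(q,p;\cdot)$ and leaves \eqref{eq:step}.
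\end{proof}

\begin{remark}
Equivalently, $e(n)-(2n+1-p-q)^2/4pq$ has period $q$. This can also be seen without the recursion. Theorem~\ref{thm:cone} is proved using a 2-handle cobordism to $S^3_{p/q}(K)$ from a lens space with $|H_1|=q$, and $n$ indexes the $\spc$ structures on that cobordism. The quadratic term is $c_1^2/4$, and up to a constant the periodic term is a correction term of that lens space. The grading shifts appear in this form in \cite{hedden-levine}.
\end{remark}

\begin{proposition}\label{prop:series}
For $s\geq0$ let $w_s=t^{qs^2/p-s}z_s(K)$. Then
\[ \PS(S^3_{p/q}(K))-\PS(S^3_{p/q}(O))=\sum_{j=0}^{q-1}t^{e(j)}\Big(w_0+\sum_{s\geq1}\big(t^{sx_j}+t^{-sx_j}\big)w_s\Big). \]
\end{proposition}

\begin{proof}
The shifts $e(n)$ grow quadratically in $|n|$ by Lemma~\ref{lem:e}, while the lowest degree of $H_*(A^+_s)$ falls at most linearly in $|s|$ by Lemma~\ref{lem:z}. So in any fixed degree, only finitely many summands contribute to the source and target of $D_*$. Since each $(v^+_s)_*$ is onto, the $n$th summand of the target lies in the span of the image of $D_*$ and the $(n+p)$th summand. Descending induction on $n$ shows that $D_*$ is onto in each degree. Hence $\hfp(S^3_{p/q}(K))\cong\ker D_*$, and
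\[ \PS(S^3_{p/q}(K))=\sum_{n\in\Z}t^{e(n)}\Big(\PS\big(H_*(A^+_{\lfloor n/q\rfloor})\big)-\PS(\cT^+)\Big). \]
Subtract the same formula for the unknot, whose $z_s$ all vanish, and write $n=j+sq$ with $0\leq j<q$. By Lemma~\ref{lem:z} the difference is
\[ \sum_{j=0}^{q-1}\sum_{s\in\Z}t^{e(j+sq)+\min(0,2s)}z_{|s|}. \]
By Lemma~\ref{lem:e} the exponent equals $e(j)+sx_j+qs^2/p-|s|$, and it remains only to pair $s$ with $-s$.
\end{proof}

In particular, suppose that $J$ has genus 1 and that $\PS(S^3_{p/q}(K))=\PS(S^3_{p/q}(J))$. Then $z_s(J)=0$ for $s\geq1$, so the $w_s$ associated to $K$ satisfy
\begin{equation}\label{eq:key}
\sum_{j=0}^{q-1}t^{e(j)}\Big(w_0+\sum_{s\geq1}\big(t^{sx_j}+t^{-sx_j}\big)w_s\Big)=z_0(J)\sum_{j=0}^{q-1}t^{e(j)}.
\end{equation}
Both sides are finite sums, so we may evaluate them at any real $t>0$.

\section{Integral surgeries on the mirror of $5_2$}\label{sec:mirror}

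Recall that $V_0(K)\geq0$ is the integer such that $-2V_0(K)$ is the lowest degree in which $H_*(C)\to H_*(A^+_0)$ is nonzero. By $U$-equivariance, $V_0(K)>0$ if and only if this map is nonzero in degree $-2$. We use two facts from \cite[Proposition~1.6 and Theorem~2.5]{ni-wu}. First, $d(S^3_1(K))=-2V_0(K)$. Second, for any $r>0$, the correction terms of $S^3_r(K)$ have the same sum as those of $S^3_r(O)$ if and only if $V_0(K)=0$.

\begin{lemma}\label{lem:V0}
If $V_0(K)>0$ then $z_0(K)\neq0$. A nearly fibered knot of genus 1 has $V_0>0$ if and only if it is $\mirror{5_2}$.
\end{lemma}

\begin{proof}
If $V_0(K)>0$ then $H_{-2}(A^+_0)\neq0$, while $H_{-2}(B^+)=0$. So $z_0(K)$ has a nonzero $t^{-2}$ term. In genus 1 this means that $\hfkhat_0(K,1)\neq0$, by Lemma~\ref{lem:z}. Among the knots of Table~\ref{tab:hfk} and their mirrors, this leaves only $\mirror{5_2}$, $15n_{43522}$, and $\Wh^-(T_{2,3},2)$.

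For $\mirror{5_2}$, every basis element of $C$ at level $(i,j)$ has degree $i+j-1$. The kernel $C\{i<0,\ j<0\}$ of $C\to A^+_0$ thus lies in degrees at most $-3$. So $H_{-2}(C)$ injects into $H_{-2}(A^+_0)$, and $V_0>0$.

For the other two knots the degrees are again $i+j-1$, except for the even-degree elements $U^kx$, where $x$ generates $\hfkhat_0(K,0)$. Any term of $\partial x$ would have degree $-1$ and $i+j<0$, which is impossible, so $x$ is a cycle. As $\hfkhat(K)$ vanishes in degree $1$, the class of $x$ is nonzero in $H_*(C\{i=0\})=\hfhat(S^3)$. This group injects into $H_*(B^+)$, so $x$ generates $H_0(C)$. Then $Ux$ generates $H_{-2}(C)$ and maps to zero in $A^+_0$, so $V_0=0$.
\end{proof}

\begin{proposition}\label{prop:integral}
Suppose that $V_0(K)>0$, and that $\PS(S^3_n(K))=\PS(S^3_n(\mirror{5_2}))$ for some integer $n\geq1$. Then $K$ is isotopic to $\mirror{5_2}$.
\end{proposition}

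\begin{proof}
At $t=1$, equation \eqref{eq:key} says that
\[ z_0(1)+2\sum_{s\geq1}z_s(1)=2. \]
Lemma~\ref{lem:V0} gives $z_0(1)>0$, so $z_s=0$ for all $s\geq1$ and $z_0(1)=2$. By Lemma~\ref{lem:z}, $K$ has genus 1 and $\dim\hfkhat(K,1)=2$. Lemma~\ref{lem:V0} now identifies $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Suppose that $Y=S^3_n(K)\cong S^3_n(\mirror{5_2})$. If $n\geq1$, then comparing sums of correction terms shows that $V_0(K)>0$, and Proposition~\ref{prop:integral} applies.

We reduce the case $n=0$ to Proposition~\ref{prop:integral} with $n=1$. Let $L$ be either of $K$ and $\mirror{5_2}$. Since $\mirror{5_2}$ has genus 1, the adjunction inequality \cite[Theorem~7.1]{os-properties} shows that $\hfp(Y)$ is supported in the torsion $\spc$ structure. The image of $\mathit{HF}^\infty(Y)$ in it consists of two towers, whose lowest degrees are
\[ d_{1/2}(Y)=\tfrac12-2V_0(L),\qquad d_{-1/2}(Y)=-\tfrac12+2V_0(\mirror{L}) \]
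by \cite[Proposition~4.12]{os-absolutely}. Lemma~\ref{lem:V0} therefore gives $V_0(K)=V_0(\mirror{5_2})>0$ and $d_{-1/2}(Y)=-\frac12$.

In the surgery exact triangle
\[ \cdots\to\hfp(S^3)\xrightarrow{\ F\ }\hfp(Y)\xrightarrow{\ G\ }\hfp(S^3_1(L))\to\cdots, \]
the maps $F$ and $G$ are $U$-equivariant and have degree $-\frac12$ \cite[Lemma~3.1]{os-absolutely}. Since $\hfp(S^3_1(L))$ vanishes in large odd degrees, the image of $F$ contains all elements of large degree in the tower starting at $d_{-1/2}(Y)$. It then contains that whole tower, by $U$-equivariance. So $F$ is nonzero in degree $0$, and hence is injective on $\hfp(S^3)=\cT^+$. The triangle is thus a short exact sequence, and
\[ t^{1/2}\,\PS(S^3_1(L))=\PS(Y)-t^{-1/2}\,\PS(\cT^+). \]
The right side does not depend on $L$, so $\PS(S^3_1(K))=\PS(S^3_1(\mirror{5_2}))$, as required.
\end{proof}

\section{Non-integral surgeries}\label{sec:nonintegral}

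\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Write $r=p/q$ in lowest terms, with $q\geq2$. By hypothesis and Lemma~\ref{lem:z}, we have $z_0(J)=ct^m$ for some integers $c>0$ and $m$. Let
\[ W=w_0+2\sum_{s\geq1}w_s, \]
which is a finite sum of rational powers of $t$ with nonnegative coefficients. Setting $t=1$ in \eqref{eq:key} gives $W(1)=c$.

Suppose that $w_s\neq0$ for some $s\geq1$, and let $t\neq1$ be a positive real number. We have $t^{sx_j}+t^{-sx_j}\geq2$ for all $j$ and $s$. This is strict when $j=0$ and $s\geq1$, because $x_0=(1-q)/p$ is nonzero. The left side of \eqref{eq:key} is therefore strictly greater than $W(t)\sum_jt^{e(j)}$, and so
\[ 0<W(t)<ct^m. \]
Multiplying the cases $t=2$ and $t=\frac12$ gives $W(2)W(\frac12)<c^2$. But the Cauchy--Schwarz inequality gives $W(2)W(\frac12)\geq W(1)^2=c^2$, a contradiction.

Thus $z_s(K)=0$ for all $s\geq1$, and \eqref{eq:key} reduces to $z_0(K)=z_0(J)$. By Lemma~\ref{lem:z}, this says that $g(K)=1$ and that $\hfkhat(K,1)\cong\hfkhat(J,1)$.
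\end{proof}

\begin{remark}
When $q=1$ the only $x_j$ in \eqref{eq:key} is $x_0=0$, and the strict inequality is lost. The conclusion can then fail, as the genus-2 knot $P(-3,3,8)$ shows.
\end{remark}

\section{A finite type obstruction}\label{sec:finite-type}

Let $a_2$ and $a_4$ be the coefficients of $z^2$ and $z^4$ in the Conway polynomial. Let $v_3$ be the finite type invariant of order 3 which changes sign under mirroring and equals $1$ on the right-handed trefoil; this is four times Ito's $v_3$.

\begin{theorem}[{\cite[Corollary~1.3(iv)]{ito}}]\label{thm:ito}
If $S^3_r(K)\cong S^3_r(J)$ for some $r\neq0$, and if $a_4(K)=a_4(J)$, then $v_3(K)=v_3(J)$.
\end{theorem}

The values of $v_3$ that we need can be found by hand. Suppose that $K_+$ and $K_-$ differ by a crossing change, and that the oriented smoothing $K'\cup K''$ has linking number $\ell$. Then by \cite[Proposition~7.2]{lescop}, as restated in \cite[\S2]{ichihara-wu},
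\begin{equation}\label{eq:skein}
\begin{aligned}
a_2(K_+)-a_2(K_-)&=\ell,\\
v_3(K_+)-v_3(K_-)&=\tfrac12\big(a_2(K_+)+a_2(K_-)+\ell^2\big)-a_2(K')-a_2(K'').
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:v3}
A nearly fibered knot $K$ of genus 1 is determined by $v_3(K)$ together with the Maslov grading $m$ of $\hfkhat(K,1)$.
\end{lemma}

\begin{proof}
We go through Table~\ref{tab:hfk}, including mirrors. There is just one knot with $m=-1$, and one with $m=3$.

The knots with $m=1$ are the $P_k=P(-3,3,k)$ with $k$ odd, a family closed under mirroring, and they have $a_2=-2$. A crossing change in the third twist region turns $P_{k+2}$ into $P_k$, and the smoothing is an unlink. By \eqref{eq:skein}, $v_3(P_{k+2})-v_3(P_k)=\pm2$, with sign independent of $k$. So $v_3$ distinguishes these knots.

For each of $m=0$ and $m=2$ there are three knots, namely one chirality each of $5_2$, $\Wh^-(T_{2,3},2)$, and $15n_{43522}$. All have $a_2=2$. We claim that $|v_3|$ equals $3$, $1$, and $7$ respectively.

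The first two are twisted Whitehead doubles, with companions $T=O$ and $T=T_{2,3}$. Changing a crossing of the clasp gives the unknot, and the smoothing consists of two copies of $T$ with $|\ell|=2$. Thus \eqref{eq:skein} gives $|v_3|=|3-2a_2(T)|$, which is $3$ and $1$ respectively (compare \cite[\S5]{ichihara-wu}).

The diagram of $15n_{43522}$ in \cite[Figure~1]{bs-nonfibered} has the Gauss code in the first row below. Capital letters are overpasses, and the positive crossings are \texttt{a}, \texttt{b}, \texttt{g}, \texttt{j}, \texttt{k}, \texttt{l}. Each later row comes from the one above it by changing the indicated crossing and then simplifying by Reidemeister I and II moves. The last row is an unknot.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|rr}
Gauss code & crossing & $K'$, $K''$ & $\ell$ & $a_2$ & $v_3$\\ \hline
\texttt{AbcdEFGahIfCJkLeDjmNKloHiOnMBg} & \texttt{h} ($-$) & trefoils & $-4$ & $2$ & $-7$\\
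\texttt{AbcdEFGafCJkLeDjmNKlnMBg} & \texttt{a} ($+$) & unknots & $-1$ & $-2$ & $-1$\\
\texttt{cdECJkLeDjmNKlnM} & \texttt{k} ($+$) & unknots & $-1$ & $-1$ & $0$\\
\texttt{cdECJeDj} & & & & $0$ & $0$
\end{tabular}
\end{center}
The last two columns are filled in from the bottom up using \eqref{eq:skein}. This proves the claim, in agreement with the values found from Jones polynomials in \cite[\S7]{bs-52}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonintegral}]
Let $J$ be nearly fibered of genus 1, and suppose that $S^3_r(K)\cong S^3_r(J)$ with $r\notin\Z$. After mirroring both knots if necessary, we have $r>0$. By Table~\ref{tab:hfk}, $\hfkhat(J,1)$ lies in a single Maslov grading. Theorem~\ref{thm:genus} then shows that $K$ is also nearly fibered of genus 1, with $\hfkhat(K,1)$ in the same grading. Knots of genus 1 have $a_4=0$, so $v_3(K)=v_3(J)$ by Theorem~\ref{thm:ito}. Lemma~\ref{lem:v3} now says that $K$ is isotopic to $J$.
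\end{proof}

Together with Theorem~\ref{thm:integral}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
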